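\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{exa}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Er}{\mathsf{Er}}
\newcommand{\GE}{\mathsf{GE}}
\newcommand{\LE}{\mathsf{LE}}
\newcommand{\Gu}{\mathsf{Guard}}
\newcommand{\Ze}{\mathsf{Zero}}
\newcommand{\In}{\mathsf{In}}
\newcommand{\St}{\mathsf{S}}
\newcommand{\steps}{\mathrm{steps}}

\title{Monotone Eroders Are Undecidable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A cellular automaton with states $0<1<\dots<m$ is an \emph{eroder} if it wipes out every finite island of nonzero cells. Monotone eroders were characterized in the 1970s by Toom (two states, any dimension) and by Gal'perin (one dimension, any number of states), and no criterion has been found for the general case. We show that no algorithmic criterion exists. For a fixed number of states, the property is undecidable in dimension three. From dimension four on it is $\Pi^0_2$-complete, and erosion times can exceed any computable function. The proof adapts a technique that Bravetti, Di Giusto, P\'erez, and Zavattaro used for adaptable processes: an unfaithful simulation of a Minsky machine is restarted again and again, and each fault uses up part of a finite resource. Here the resource is the thickness of the island. The planar case remains open.
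\end{abstract}

\section{Introduction}

Cellular automata model computation by large numbers of small, unreliable components. A first requirement on such a medium is that it repair local damage: if finitely many cells deviate from the ground state, the dynamics should bring them back. Automata with this ability are called \emph{eroders}. They owe their importance to Toom's stability theorem~\cite{Toom80}: a monotone automaton with two states keeps its ground state under small random noise exactly when it is an eroder.

One would therefore like to recognize eroders from their local rules. For arbitrary rules this is impossible~\cite{Petri}. The theory has concentrated instead on \emph{monotone} rules over a linearly ordered set of states, where more damage now can never mean less damage later.

\subsection*{Recognizing Monotone Eroders}
Two cases have been understood for fifty years. Toom~\cite{Toom76} characterized the eroders with two states in every dimension, by the emptiness of an intersection of convex polytopes. Gal'perin~\cite{Galperin} characterized the one-dimensional eroders with any number of states, by comparing the speeds of fronts. Both criteria are effective, and in both cases an eroder removes an island in time linear in its diameter.

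With several states in several dimensions, only partial results are available. Lima de Menezes and Toom~\cite{MT} found a planar eroder with three states whose erosion time is not linear. De Santana, Ramos, and Toom~\cite{SRT} gave partial criteria for three states in the plane. G\'acs and T\"orm\"a~\cite{GT} determined which one-dimensional eroders withstand noise, and they point out that no characterization of multidimensional eroders has been found. To our knowledge, it has remained open whether the property is decidable.

\subsection*{Contributions}
We answer this question negatively. Table~\ref{t:results} places our results next to the known ones; $m_0$ is an absolute constant, which we do not try to minimize.

\begin{table}[h]
\centering
\begin{tabular}{c|c|c|c|c}
 & $d=1$ & $d=2$ & $d=3$ & $d\ge4$\\ \hline\hline
$m=1$ & dec~\cite{Toom76} & dec~\cite{Toom76} & dec~\cite{Toom76} & dec~\cite{Toom76}\\ \hline
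$1<m<m_0$ & dec~\cite{Galperin} & open & open & open\\ \hline
$m\ge m_0$ & dec~\cite{Galperin} & open & \textbf{undec} & \textbf{$\Pi^0_2$-complete}
\end{tabular}
\caption{Recognizing monotone eroders with states $0,\dots,m$ in dimension $d$.}\label{t:results}
\end{table}

The usual encodings of machines into cellular automata are of no use here. By monotonicity, only large cubes filled with the top state matter, and these carry no program and no input. Moreover, a cell in a high state passes every test meant for a lower state, so states cannot reliably represent control locations.

Our way around this comes from process calculi. To show that eventual adaptation is undecidable, Bravetti, Di Giusto, P\'erez, and Zavattaro~\cite[Sections 7.2 and 8.1]{BDPZ} encode Minsky machines into a monotone calculus that cannot test for zero. They let the simulation make mistakes, but they restart it indefinitely and arrange that every mistake destroys part of a finite resource. Some run must then be correct.

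We give this resource a geometric form. Read backwards in time, a monotone automaton is a two-player game. Time and two coordinates of space serve as three counters, on which the game simulates a Minsky machine. The third coordinate is arranged so that each confusion of a high state with a low one moves the play at least one layer closer to the top face of the island. An island of radius $n$ thus pays for $O(n)$ faults. The simulation can be restarted at any time, and if the machine halts, each fault prolongs the life of the island by at most a constant factor.

The paper thus contributes the following:
\begin{enumerate}
\item The eroder property of monotone automata is undecidable in every dimension $d\ge3$, for a fixed number of states (Theorem~\ref{th:three}). As a consequence, some non-eroders have no self-reproducing island (Corollary~\ref{c:witness}).
\item For $d\ge4$ we determine its exact degree: it is $\Pi^0_2$-complete. For every computable function there is an eroder whose erosion time eventually exceeds it (Theorem~\ref{th:four}).
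\end{enumerate}

\subsection*{Structure of the document}
Section~\ref{s:ca} defines the automata and the problem. Section~\ref{s:prelim} recalls Minsky machines and turns them into games on one rational number. Dimensions three and four are treated in Sections~\ref{s:three} and~\ref{s:four}. Section~\ref{s:rw} discusses related work, and Section~\ref{s:conc} lists what remains open. The correctness proofs for the encodings are given in full in the Appendix.

\section{Monotone Cellular Automata}\label{s:ca}

\begin{defi}[Automata]
Let $d,m\ge1$ and $S=\{0,\dots,m\}$. A \emph{configuration} is a map $\xi:\Z^d\to S$; configurations are ordered pointwise. An \emph{automaton} is given by a finite set $V\subseteq\Z^d$ and a function $f:S^V\to S$, and acts by
\[F(\xi)(p)=f\big((\xi(p+v))_{v\in V}\big).\]
It is \emph{monotone} if $\xi\le\eta$ implies $F(\xi)\le F(\eta)$.
\end{defi}

All automata in this paper are monotone and fix every constant configuration. The second requirement is sometimes weakened to $F(0)=0$; imposing it only strengthens our lower bounds.

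\begin{defi}[Eroders]
An \emph{island} is a configuration with finitely many nonzero cells. An automaton $F$ is an \emph{eroder} if for every island $\xi$ there is a $t$ with $F^t(\xi)=0$. The problem $\Er(d,m)$ asks, given $V$ and the table of $f$, whether $F$ is an eroder.
\end{defi}

Let $\xi_n$ be the island equal to $m$ on $[-n,n]^d$ and to $0$ elsewhere. The \emph{erosion time} $T_F(n)$ is the least $t$ with $F^t(\xi_n)=0$, or $\infty$ if there is none. It is nondecreasing in $n$. Every island lies below some $\xi_n$, so $F$ is an eroder iff $T_F(n)<\infty$ for all $n$. In particular, $\Er(d,m)$ is in $\Pi^0_2$.

\begin{exa}\label{ex:D}
For $d\ge3$, let $z$ be the third unit vector and put $D(\xi)(p)=\min(\xi(p),\xi(p+z))$. Each step removes the top layer of $\xi_n$, so $T_D(n)=2n+1$.
\end{exa}

\begin{rem}\label{r:pad}
Adding a coordinate that the rule ignores does not change $T_F$. If $F\ge D$, we can also add states above $m$, by taking
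\[F'(\xi)=\max\big(F(\min(\xi,m)),\,D(\xi)\big).\]
The new states disappear from every island in finite time, and $F'$ agrees with $F$ on the old states. Hence $F'$ is an eroder iff $F$ is, and $T_{F'}\ge T_F$.
\end{rem}

\section{Preliminaries}\label{s:prelim}

\subsection{Minsky machines}
A Minsky machine has registers $1,\dots,\kappa$ holding natural numbers, and a finite list of instructions labeled $1,2,\dots$. Instruction $\mathtt{INC}(j)$ increments register $j$ and passes to the next label. Instruction $\mathtt{DECJ}(j,\ell')$ jumps to $\ell'$ if register $j$ is zero; otherwise it decrements the register and passes to the next label. Instruction $\mathtt{HALT}$ stops. Let $(\varphi_e)$ be a standard enumeration of the partial computable functions.

\begin{thm}[\cite{Minsky,Rogers}]\label{th:minsky}
There is a Minsky machine $U$, with $\kappa\ge3$ registers, that halts from the initial values $(e,i,0,\dots,0)$ iff $\varphi_e(i)$ is defined, and then holds $\varphi_e(i)$ in register $3$. The set $\{e\mid\varphi_e(0)\text{ is defined}\}$ is $\Sigma^0_1$-complete, and $\{e\mid\varphi_e\text{ is total}\}$ is $\Pi^0_2$-complete.
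\end{thm}

We fix $U$, and write $\steps(e,i)\in\mathbb{N}\cup\{\infty\}$ for the number of $\mathtt{INC}$ and $\mathtt{DECJ}$ instructions it executes from these values. If $\varphi_e(i)$ is defined, then $\steps(e,i)\ge\varphi_e(i)$.

\subsection{The ratio game}
The automaton will be able to store only one number, as the ratio of two counters. We therefore recast $U$ as a game between Eve and Adam on one positive rational.

The game has finitely many \emph{nodes}. A node $u$ has a \emph{factor} $\rho_u$ and a finite family of \emph{exits}. An exit is a set whose members are nodes or the \emph{comparisons} $\GE$ and $\LE$. A \emph{round} from the position $(u,r)$ goes as follows:
\begin{enumerate}
\item The number becomes $r'=\rho_u r$.
\item Eve picks an exit of $u$. If there is none, she loses.
\item Adam picks a member of that exit. If it is a node $u'$, the play continues from $(u',r')$. If it is $\GE$ (resp.\ $\LE$), the play ends, and Eve wins iff $r'\ge1$ (resp.\ $r'\le1$).
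\end{enumerate}

Let $K=\{1,\dots,\kappa\}$ and let $\pi_j$ be the $j$-th prime. For each $\rho\in\{1\}\cup\{\pi_j,1/\pi_j\mid j\in K\}$ we have two kinds of nodes with factor $\rho$: an \emph{instruction node} $[\ell,\rho]$ for every label $\ell$, and a \emph{checking node} $\langle J,\rho\rangle$ for every $J\subseteq K$. Their exits are listed in Table~\ref{t:ratio}.

\begin{table}[h]
\centering
\begin{tabular}{l|l}
Node & Exits\\ \hline
$[\ell,\rho]$ with $\ell:\mathtt{INC}(j)$ & $\{[\ell+1,\pi_j]\}$\\
$[\ell,\rho]$ with $\ell:\mathtt{DECJ}(j,\ell')$ & $\{[\ell+1,1/\pi_j],\langle K,1/\pi_j\rangle\}$ and $\{[\ell',1],\langle K\setminus\{j\},1\rangle\}$\\
$[\ell,\rho]$ with $\ell:\mathtt{HALT}$ & none\\
$\langle J,\rho\rangle$ & $\{\GE,\LE\}$, and $\{\GE,\langle J,1/\pi_j\rangle\}$ for each $j\in J$
\end{tabular}
\caption{Encoding of $U$ into the ratio game.}\label{t:ratio}
\end{table}

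\begin{lem}\label{l:ratio}
Consider the ratio game from $([1,1],2^e3^i)$.
\begin{enumerate}
\item If $\steps(e,i)\ge t$, then Eve can avoid losing during the first $t$ rounds.
\item If $\steps(e,i)<\infty$, then Adam can win within a bounded number of rounds.
\end{enumerate}
\end{lem}
\begin{proof}
Call a \emph{$J$-number} any product of primes $\pi_j$ with $j\in J$, including the empty product. Consider a round at a checking node $\langle J,\rho\rangle$. If $r'$ is a $J$-number, Eve wins by dividing out its prime factors and then choosing $\{\GE,\LE\}$. Otherwise $r'\ne1$, so $\{\GE,\LE\}$ contains a false comparison. Also, $r'/\pi_j$ is again not a $J$-number and is at most $r'/2$. Adam therefore wins within boundedly many rounds, by choosing $\GE$ once the number is below $1$.

Now consider a round at $[\ell,\rho]$ in which $r'=\prod_j\pi_j^{k_j}$ codes the register values $(k_j)$. The exit that follows the step of $U$ leads to the code of the next configuration, and its checking node, if any, is won by Eve. The other exit of a $\mathtt{DECJ}$ instruction has a checking node won by Adam. So Eve, by following $U$, can lose only at $\mathtt{HALT}$. If $U$ halts, Adam wins by choosing the checking node after a wrong exit, and the instruction node otherwise.
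\end{proof}

\section{Undecidability Results for Dimension Three}\label{s:three}

Fix $e$, and put $r_0=2^e$ and $u_0=[1,1]$. We build an automaton $F_e$ that is an eroder iff $\varphi_e(0)$ is defined. We first implement the ratio game on three counters, and then turn the result into a local rule.

\subsection{A game on three counters}
The counters form a vector $x=(x_a,x_b,x_c)\in\Z^3$. We write $\Sigma x=x_a+x_b+x_c$ for its \emph{total} and $|x|$ for its $\ell^1$-norm. A \emph{move} is an integer vector with total $-L$, for a positive integer $L$ chosen below. The three \emph{ticks} are the moves that subtract $L$ from one counter. The total will measure the remaining time.

The game has finitely many \emph{modes}. Each mode has \emph{options}, and an option is a finite set of pairs (move, mode). In one step, Eve picks an option of the current mode and Adam picks one of its pairs. The move is added to $x$, and the play passes to the new mode.

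The modes are $\Gu$, the three modes $\Ze_a,\Ze_b,\Ze_c$, and the \emph{loops} of Table~\ref{t:loops}. There, $u$ ranges over the nodes of the ratio game, $\lambda=1/(2\pi_\kappa)$, and $\mu=1/(2+2r_0)$. Each direction has a negative total and at least one positive entry. The \emph{move of a loop} is the positive multiple of its direction with total $-L$. We choose $L$ so that all these moves are integer vectors.

\begin{table}[h]
\centering
\begin{tabular}{c|c|c|l}
Loop & Direction & Source & Exits\\ \hline
$\St_1$ & $(-1,0,\lambda)$ & $a$ & $\{\St_2\}$\\
$\St_2$ & $(0,-1,\lambda)$ & $b$ & $\{\St_3\}$\\
$\St_3$ & $(\mu,\mu r_0,-1)$ & $c$ & $\{u_0^1\}$\\ \hline
$u^1$ & $(-1,0,\lambda)$ & $a$ & $\{u^2\}$\\
$u^2$ & $(\lambda,0,-1)$ & $c$ & $\{u^3\}$\\
$u^3$ & $(0,-1,\lambda)$ & $b$ & $\{u^4\}$\\
$u^4$ & $(0,\rho_u\lambda,-1)$ & $c$ & those of $u$, with each node $u'$ replaced by $(u')^1$\\ \hline
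$\GE$ & $(-1,-1,1)$ & $a$ & one exit, which is empty\\
$\LE$ & $(-1,-1,1)$ & $b$ & one exit, which is empty
\end{tabular}
\caption{The loops of the counter game.}\label{t:loops}
\end{table}

\begin{defi}[Options]\label{d:opt}
Below, $\theta$ ranges over the ticks.
\begin{itemize}
\item $\Gu$ has the options $\{(\theta,\St_1),(\theta,\Gu)\}$.
\item $\Ze_\gamma$ has the options $\{(\theta,\Ze_\gamma),(\theta,\Gu)\}$, where $\theta$ does not change counter $\gamma$.
\item A loop $q$ with move $v$ and source $\gamma$ has the \emph{iterating} options $\{(v,q),(\theta,\Gu)\}$. For each of its exits $X$, it also has the \emph{leaving} options
\[\big\{(\theta,q')\mid q'\in X\cup\{\Ze_\gamma,\Gu\}\big\}.\]
\end{itemize}
\end{defi}

Eve's aim is to have all counters close to zero when the total reaches zero. The modes are designed around this aim. In $\Gu$, Adam can keep the counters from ever increasing, which punishes negative values. In $\Ze_\gamma$ he can freeze counter $\gamma$, which punishes Eve for leaving a loop before its source is empty. Every option lets him enter $\Gu$, and from there he can restart the simulation at $\St_1$.

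The intended effect of a loop $q$ with move $v$ and source $\gamma$ is the linear map
\[\Lambda_q(x)=x-\frac{x_\gamma}{v_\gamma}\,v .\]
The loops $\St_1,\St_2,\St_3$ together have the effect
\begin{equation}\label{e:start}
x\mapsto s\,(1,r_0,0),\qquad\text{where } s=\mu(\lambda x_a+\lambda x_b+x_c).
\end{equation}
The loops $u^1,\dots,u^4$ together have the effect
\begin{equation}\label{e:round}
x\mapsto(\lambda^2x_a+\lambda x_c,\ \rho_u\lambda^2x_b,\ 0),
\end{equation}
which sends $s(1,r,0)$ to $\lambda^2s\,(1,\rho_ur,0)$. Thus the first group initializes the ratio $x_b/x_a$, and the second plays one round at a smaller scale.

We call the loops other than $\GE$ and $\LE$ \emph{transfers}. For a transfer, $\Lambda_q$ does not increase norms. It preserves nonnegative vectors, and shrinks their norm by at most a constant factor. The maps \eqref{e:start} and \eqref{e:round} have operator norms at most $1/2$ and $1/4$.

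\subsection{From the game to the automaton}
Number the modes $1,\dots,m$ in any order with $\Gu=m$. Note that $m$ does not depend on $e$.

\begin{defi}\label{d:F}
An option $A$ of mode $q$ is \emph{enabled} at the cell $p\in\Z^3$ of $\xi$ if
\[\xi\big(p+(v_a,\,v_b,\,q-q')\big)\ge q'\qquad\text{for all }(v,q')\in A .\]
The state $F_e(\xi)(p)$ is the maximum of $D(\xi)(p)$ and of all modes $q$ that have an option enabled at $p$.
\end{defi}

The automaton $F_e$ is monotone and computable from $e$. Every option mentions the mode $m$, so none is enabled in a constant configuration below $m$. Hence $F_e$ fixes all constant configurations.

Fix a radius $n$. A \emph{position} is a triple $(k,x,h)$, where $k$ is a mode, $h\in\Z$ is the \emph{height}, and $\Sigma x=Lt$ for an integer $t\ge0$. It is \emph{alive} if
\[F_e^t(\xi_n)(x_a,\,x_b,\,h-k)\ge k .\]
Every nonzero cell at time $t$ gives an alive position with total $Lt$. The next lemma is Definition~\ref{d:F} rewritten in these coordinates; $\theta_c$ is the tick $(0,0,-L)$.

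\begin{lem}\label{l:unfold}
A position $(k,x,h)$ with $\Sigma x=0$ is alive iff $|x_a|,|x_b|,|h-k|\le n$. A position with $\Sigma x>0$ is alive iff one of the following holds:
\begin{itemize}
\item[(F)] mode $k$ has an option $A$ such that $(q',x+v,h)$ is alive for all $(v,q')\in A$;
\item[(E1)] some mode $q>k$ has an option $A$ such that $(q',x+v,h+q-k)$ is alive for all $(v,q')\in A$;
\item[(E2)] both $(k,x+\theta_c,h)$ and $(k,x+\theta_c,h+1)$ are alive.\qed
\end{itemize}
\end{lem}

Case (F) is a faithful step of the counter game. The other two cases are \emph{faults}. The linear order on the states causes (E1), and the term $D$ causes (E2). The offsets $q-q'$ ensure that a faithful step preserves the height, whereas a fault requires an alive position of greater height. The height is our finite resource:

\begin{lem}\label{l:bounds}
If $(k,x,h)$ is alive, then every counter is at least $-2n$, and $-n<h\le n+m$.
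\end{lem}
\begin{proof}
We show by induction on the total that $x\ge(-2n,-2n,-2n)$, $h-k\ge-n$, and $h\le n+m$. For total $0$ this follows from Lemma~\ref{l:unfold}, since $x_c=-x_a-x_b$.

In cases (F) and (E1), let $q\ge k$ be the mode whose option is used. The pair $(\theta,\Gu)$ of that option gives an alive position $(m,x+\theta,h')$ with $h'=h+q-k$. We have $x\ge x+\theta$, $h-k\ge h'-m$, and $h\le h'$, so the three bounds carry over. In case (E2) they carry over from $(k,x+\theta_c,h)$.
\end{proof}

\subsection{Undecidability of erosion}

\begin{lem}\label{l:correct}
The automaton $F_e$ is an eroder iff $\varphi_e(0)$ is defined.
\end{lem}
\begin{proof}
This follows from Lemmas~\ref{l:compl} and~\ref{l:sound} in Appendix~\ref{a:three}.
\end{proof}

Together with Theorem~\ref{th:minsky} and Remark~\ref{r:pad}, this gives our first result.

\begin{thm}\label{th:three}
There is an $m_0$ such that $\Er(d,m)$ is undecidable for all $d\ge3$ and $m\ge m_0$.\qed
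\end{thm}

Call a nonzero island $\xi$ \emph{self-reproducing} if, for some $t\ge1$, the configuration $F^t(\xi)$ lies above a translate of $\xi$. By monotonicity, such an island is never erased. It is the obvious kind of certificate that $F$ is not an eroder, but it need not exist.

\begin{cor}\label{c:witness}
Some three-dimensional monotone automaton is not an eroder and yet has no self-reproducing island.
\end{cor}
\begin{proof}
Self-reproducing islands can be searched for. If every non-eroder $F_e$ had one, the set of $e$ with $\varphi_e(0)$ undefined would be recursively enumerable.
\end{proof}

\section{Completeness Results for Dimension Four}\label{s:four}

So far the radius of the island only limits the number of faults. With a fourth coordinate $w$, it can also limit the input given to $U$. We let Eve choose the input, at the price of one unit of $w$ per increment, and we let her recover these units when the simulation restarts.

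\begin{defi}\label{d:G}
The automaton $G_e$ on $\Z^4$ is obtained from $F_e$ by three changes.
\begin{enumerate}
\item The ratio game gets two new nodes $\In_1$ and $\In_3$, with factors $1$ and $3$. Both have the exits $\{\In_3\}$ and $\{[1,1]\}$. The initial node $u_0$ is now $\In_1$.
\item Each pair of an option gets a displacement $\delta$. The pair $(\theta,\In_3^1)$ of a leaving option has $\delta=1$. Each iterating option of $\St_1,\St_2,\St_3$ comes in two versions, in which the pair $(v,q)$ has $\delta=0$ and $\delta=-1$. All other pairs have $\delta=0$.
\item The offset in Definition~\ref{d:F} becomes $(v_a,v_b,q-q',\delta)$.
\end{enumerate}
\end{defi}

Again the number of states does not depend on $e$.

\begin{lem}\label{l:four}
For every $e$ the following hold.
\begin{enumerate}
\item There is a constant $C$ such that $\steps(e,i)\ge t$ implies $T_{G_e}(C(i+1))>t$, for all $i$ and $t$.
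\item If $\varphi_e$ is total, then $G_e$ is an eroder.
\end{enumerate}
\end{lem}
\begin{proof}
See Appendix~\ref{a:four}.
\end{proof}

\begin{thm}\label{th:four}
There is an $m_0$ such that the following hold for all $d\ge4$ and $m\ge m_0$.
\begin{enumerate}
\item $\Er(d,m)$ is $\Pi^0_2$-complete.
\item For every computable $g:\mathbb{N}\to\mathbb{N}$ there is a $d$-dimensional eroder $F$, with states $0,\dots,m$, such that $T_F(n)>g(n)$ for all large $n$.
\end{enumerate}
\end{thm}
\begin{proof}
By Remark~\ref{r:pad} it suffices to consider the automata $G_e$. By Lemma~\ref{l:four}, $G_e$ is an eroder iff $\varphi_e$ is total. This proves (1).

For (2), we may assume that $g$ is nondecreasing. Choose $e$ with $\varphi_e(i)=g(i^2)$ for all $i$. Then $G_e$ is an eroder and $\steps(e,i)\ge g(i^2)$. For large $n$, the number $i=\lfloor n/C\rfloor-1$ satisfies $i^2\ge n$. Hence $T_{G_e}(n)\ge T_{G_e}(C(i+1))>g(i^2)\ge g(n)$.
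\end{proof}

\section{Related Work and Discussion}\label{s:rw}

\subsection{On the Encoding}
The scheme of repeated simulations with a finite supply of faults is taken from~\cite{BDPZ}. It has earlier roots in the undecidability results for reset nets~\cite{DFS} and lossy counter machines~\cite{Mayr}. In~\cite{BDPZ} the resource is a pool of output prefixes, a fault is a wrong test for zero, and the simulation restarts when the machine halts. In our setting the resource is a distance to the boundary, and a fault is a jump between control modes. The restart is at Adam's disposal at every step, and this is what keeps auxiliary modes such as $\Ze_\gamma$ from surviving on their own. The direction of the reduction is also reversed: halting makes our system die out, whereas in~\cite{BDPZ} it makes the system run forever.

Several other ingredients are standard. Coding registers by prime powers, and multiplying through a spare counter, go back to Minsky~\cite{Minsky}. Verifying a claim of emptiness in a separate branch appears in the work of Lincoln, Mitchell, Scedrov, and Shankar~\cite{LMSS}. Our checking nodes resemble the modules that test for powers of $2$ and $3$ in weighted timed games~\cite{BBM}. Tracing a nonzero cell backwards through space-time underlies Toom's proof of stability~\cite{Toom80}.

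\subsection{Related Work}
Petri's theorem~\cite{Petri} concerns rules that need not be monotone, so a configuration can hold a machine and its tape directly. The criteria of Toom and Gal'perin show that monotonicity can remove this ability altogether. Theorem~\ref{th:three} shows that it returns with several states in three dimensions. The example of~\cite{MT} showed that erosion time need not be linear once $m,d>1$. Theorem~\ref{th:four} shows that, from dimension four on, no computable function bounds the erosion times of all eroders, even asymptotically.

\section{Concluding Remarks}\label{s:conc}

The characterizations of Toom and Gal'perin have no effective common generalization. Our results leave the following questions unanswered.
\begin{itemize}
\item Is $\Er(2,m)$ decidable? Our encoding spends two coordinates on the counters and one on the resource, and we do not see how to save one.
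\item How small can $m_0$ be? In particular, is the problem undecidable for three states in some dimension?
\item Is $\Er(3,m)$ already $\Pi^0_2$-complete for large $m$?
\item Is stability under noise decidable for monotone automata in higher dimensions? With several states it differs from erosion~\cite{MT,GT}, and our reduction does not address it.
\end{itemize}

\appendix

\section{Proofs from Section~\ref{s:three}}\label{a:three}

Lemma~\ref{l:correct} splits into two parts. A long computation of $U$ keeps a fixed island alive for a long time (completeness), and a halting computation makes every island disappear (soundness).

\begin{lem}[Completeness]\label{l:compl}
There is an $n$, depending only on $e$, such that $\steps(e,0)\ge t$ implies $T_{F_e}(n)>t$.
\end{lem}
\begin{proof}
Let $B\ge L$ be the largest norm of a move. Put $T_0=14B$ and $n=m+T_0(1+B)$. Play the counter game for $t$ steps, starting in mode $\Gu$ with counters $(0,0,Lt)$. We give Eve a strategy under which every play ends with $|x|\le n$.

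This suffices. Taken at height $0$, all final positions are then alive. By case (F) of Lemma~\ref{l:unfold} and induction, so is the initial position. Hence $F_e^t(\xi_n)\ne0$.

\emph{The strategy.} As long as $\Sigma x>T_0$, Eve keeps all counters nonnegative by the following rules.
\begin{itemize}
\item She always chooses a tick on a counter whose value is at least $L$.
\item In a loop with move $v$, she iterates if $x+v\ge0$, and leaves otherwise.
\item Each time the play passes from $\St_3$ to $u_0^1$, she begins a new play of the ratio game from $(u_0,r_0)$, following Lemma~\ref{l:ratio}(1). A passage through $u^1,\dots,u^4$ counts as a round, and she leaves $u^4$ by the exit which that strategy prescribes. At most $t$ rounds are begun, so this exit exists and the comparisons in it are true.
\end{itemize}
Once $\Sigma x\le T_0$, she plays arbitrarily; every mode has an option. At that moment $x\ge0$, so $|x|\le T_0$. At most $T_0$ steps remain, and the play ends with $|x|\le T_0(1+B)$.

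It remains to check that the required tick exists whenever $\Sigma x>T_0$. Outside the modes $\Ze_\gamma$ this is clear, because some counter exceeds $T_0/3>L$. In $\Ze_\gamma$ she needs a counter other than $\gamma$. As $x_\gamma$ is constant in that mode, it is enough to show that $\Ze_\gamma$ is always entered with $x_\gamma\le12B$.

\emph{Transfers.} The move $v$ of a transfer $q$ has its only negative entry at the source $\gamma$. If the play enters $q$ with counters $x$, Eve leaves after $\lfloor x_\gamma/|v_\gamma|\rfloor$ iterations, with the source below $B$. After the final tick, the counters are within distance $2B$ of $\Lambda_q(x)$.

\emph{Comparisons.} We claim that whenever the play enters $u^1$, and $(u,r)$ is the current position of the ratio game, we have
\[|x-s(1,r,0)|\le11B\qquad\text{for some real } s\ge0 .\]
Recall that the maps $\Lambda_q$ of transfers do not increase norms. After $\St_1,\St_2,\St_3$, the distance from the vector in \eqref{e:start} is therefore at most $6B$. After a round, the distance from $\lambda^2s(1,\rho_ur,0)$ is at most $11B/4+8B<11B$, by \eqref{e:round}. This proves the claim, and the same estimate holds when the play passes from $u^4$ to a comparison.

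If that comparison is $\GE$, then $\rho_ur\ge1$, so $x_a-x_b\le11B$. Iterating $\GE$ preserves $x_a-x_b$, and Eve leaves when $\min(x_a,x_b)<L$. At that point $x_a\le12B$, as required. The case of $\LE$ is symmetric.
\end{proof}

\begin{lem}[Soundness]\label{l:sound}
If $\varphi_e(0)$ is defined, then $F_e$ is an eroder.
\end{lem}
\begin{proof}
Fix $n$. Let $\tau(h)$ be the supremum of the totals of the alive positions of height at least $h$, with $\tau(h)=0$ if there are none. By Lemma~\ref{l:bounds}, $\tau(n+m+1)=0$, and every alive position has height at least $1-n$. We show that
\begin{equation}\label{e:rec}
\tau(h+1)<\infty\quad\text{implies}\quad\tau(h)<\infty .
\end{equation}
Then $\tau(1-n)$ is finite, and $F_e^t(\xi_n)=0$ as soon as $Lt>\tau(1-n)$.

Fix $h$ with $\tau(h+1)<\infty$, and put $M=\tau(h+1)+n+L$. We say that \emph{$q$ is alive at $x$} if $(q,x,h)$ is alive. We write $x\approx y$, for vectors or numbers, if $|x-y|=O(M)$ with a constant that depends only on $e$. The claims below are applied a number of times bounded in terms of $e$, so these constants stay bounded.

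Call $x$ \emph{small} if $\Sigma x\le\tau(h+1)+L$. We use two observations throughout.
\begin{itemize}
\item If a mode is alive at a small $x$, then $x\approx0$, because all counters are at least $-2n$.
\item If a mode is alive at an $x$ that is not small, then case (F) of Lemma~\ref{l:unfold} holds. Indeed, (E1) or (E2) would give an alive position of height above $h$ with total $\Sigma x-L>\tau(h+1)$.
\end{itemize}

\medskip\noindent\textbf{Claim 1.} \emph{If $\Ze_\gamma$ is alive at $x$, then $x_\gamma\approx0$.}

Apply (F) repeatedly, each time following the pair that stays in $\Ze_\gamma$. The total decreases, so we reach a small vector, and counter $\gamma$ has not changed.

\medskip\noindent\textbf{Claim 2.} \emph{Let a loop $q$ be alive at $x$. Then either $x\approx0$, or there are an exit $X$ of $q$ and a vector $y\approx\Lambda_q(x)$ such that all modes in $X\cup\{\Gu\}$ are alive at $y$.}

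Let $v$ be the move of $q$ and $\gamma$ its source. Apply (F) repeatedly, following the pair $(v,q)$ as long as the option is an iterating one. We reach a vector $x'=x+Nv$, with $N\ge0$, at which $q$ is alive. Either $x'$ is small, or (F) holds at $x'$ with a leaving option.

Suppose $x'$ is small, and choose a counter $\beta$ with $v_\beta>0$. Then $Nv_\beta=x'_\beta-x_\beta\le x'_\beta+2n$. So $N=O(M)$, and $x\approx x'\approx0$.

Otherwise, there are a tick $\theta$ and an exit $X$ such that all modes in $X\cup\{\Ze_\gamma,\Gu\}$ are alive at $y=x'+\theta$. By Claim~1, $x'_\gamma\approx0$. Since $\Lambda_q(v)=0$, we get $y\approx x'\approx\Lambda_q(x')=\Lambda_q(x)$.

\medskip\noindent\textbf{Claim 3.} \emph{Let $q_1,\dots,q_N$ be the sequence $\St_1,\St_2,\St_3$ or a sequence $u^1,\dots,u^4$. Let $x^*$ be a nonnegative real vector, and let $q_1$ be alive at some $x\approx x^*$. Then either $x^*\approx0$, or all modes in some exit of $q_N$ are alive at some $y\approx\Lambda_{q_N}\cdots\Lambda_{q_1}(x^*)$.}

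Apply Claim~2 to $q_1,\dots,q_N$ in turn. If its first alternative occurs at $q_j$, then $\Lambda_{q_{j-1}}\cdots\Lambda_{q_1}(x^*)\approx0$. Transfers shrink nonnegative vectors by at most a constant factor, so $x^*\approx0$.

\medskip
By Lemma~\ref{l:ratio}(2), Adam has a winning strategy from $(u_0,r_0)$ in the ratio game whose plays form a finite tree.

\medskip\noindent\textbf{Claim 4.} \emph{Let $(u,r)$ be a position in that tree. If $u^1$ is alive at some $x\approx s(1,r,0)$ with $s\ge0$, then $s\approx0$.}

We use induction from the leaves of the tree. Put $r'=\rho_ur$ and $s'=\lambda^2s$. By Claim~3 and \eqref{e:round}, either $s\approx0$, or all modes in some exit of $u^4$ are alive at some $y\approx s'(1,r',0)$. In the second case, consider Adam's answer to that exit.
\begin{itemize}
\item If it is a node, the induction hypothesis gives $s'\approx0$.
\item If it is $\GE$, then $r'<1$. Apply Claim~2 to $\GE$ at $y$. Either $y\approx0$, and so $s'\approx0$, or $\Gu$ is alive at a vector whose $b$-counter is $\approx s'(r'-1)$. That counter is at least $-2n$. Since $r'$ ranges over a finite set determined by $e$, we again get $s'\approx0$.
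\item The case of $\LE$ is symmetric.
\end{itemize}

\medskip
We can now prove \eqref{e:rec}. Let $\St_1$ be alive at $x$, and let $x^*$ be obtained from $x$ by replacing negative entries with $0$. Then $x^*\approx x$ by Lemma~\ref{l:bounds}. By Claim~3, either $x^*\approx0$, or $u_0^1$ is alive at some $y\approx s(1,r_0,0)$, where $s\ge\mu\lambda|x^*|$ by \eqref{e:start}. In the second case Claim~4 gives $s\approx0$. So $x\approx0$ in both cases.

If $\Gu$ is alive at an $x$ that is not small, then by (F) the mode $\St_1$ is alive one tick later, and so $x\approx0$. Finally, if any mode is alive at an $x$ that is not small, then $\Gu$ is alive one tick later, and again $x\approx0$. Thus every alive position of height $h$ has total $O(M)$, which proves \eqref{e:rec}.
\end{proof}

\section{Proofs from Section~\ref{s:four}}\label{a:four}

Positions for $G_e$ have the form $(k,x,h,w)$ and refer to the cell $(x_a,x_b,h-k,w)$. Lemma~\ref{l:unfold} holds with two changes: the displacement of a pair is added to $w$, and at total $0$ we also require $|w|\le n$. The proof of Lemma~\ref{l:bounds} is unchanged. The pairs $(\theta,\Gu)$ and case (E2) leave $w$ fixed, so the same induction shows that
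\begin{equation}\label{e:w}
\text{every alive position has }|w|\le n .
\end{equation}

\begin{proof}[Proof of Lemma~\ref{l:four}(1)]
Follow the proof of Lemma~\ref{l:compl}, starting with $w=0$ and using the threshold $T_0=14B+L(i+3)$. We add two rules to Eve's strategy.
\begin{itemize}
\item When she iterates in $\St_1$, $\St_2$, or $\St_3$, she takes $\delta=-1$ if $w>0$, and $\delta=0$ otherwise.
\item In each new play of the ratio game, she chooses the exit $\{\In_3\}$ exactly $i$ times and then $\{[1,1]\}$. This leads to $([1,1],2^e3^i)$, from where she follows Lemma~\ref{l:ratio}(1).
\end{itemize}
The estimates on the counters are as before.

We check that $0\le w\le i$ as long as the total exceeds $T_0$. It suffices to show that $w=0$ whenever a new play of the ratio game begins. Suppose that the play entered $\St_1$ with counters $x$ and leaves $\St_3$ with counters $y$, where $\Sigma y>T_0-L$. The map \eqref{e:start} has norm at most $1/2$, so $\Sigma y\le\Sigma x/2+6B$. Therefore
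\[\Sigma x-\Sigma y\ \ge\ \Sigma y-12B\ \ge\ L(i+3).\]
At least $i+3$ steps were made, of which three were leaving steps. So there were at least $i$ iterations, and $w$ has returned to $0$.

Every play thus ends with $|x|\le T_0(1+B)$ and $|w|\le i+T_0$. These bounds and $m$ are at most $C(i+1)$, for a constant $C$ depending only on $e$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{l:four}(2)]
Fix $n$. Consider the variant of the ratio game that also records a number $w\in[-n,n]$. In it, the exit $\{\In_3\}$ increases $w$ by one and is unavailable when $w=n$. From a position $(\In_1,r_0,w)$, Eve reaches $([1,1],2^e3^i)$ for some $i\le2n$ after at most $2n+1$ rounds. Since $\varphi_e$ is total, Lemma~\ref{l:ratio}(2) gives Adam a winning strategy with a finite tree, from each of these $2n+1$ initial positions.

Now repeat the proof of Lemma~\ref{l:sound}, allowing the constants in $\approx$ to depend on $n$ as well as $e$. Claims~1--3 impose no condition on $w$ and hold as before. Claim~4 is stated for the positions $(u,r,w)$ of these finite trees, with $u^1$ alive at fourth coordinate $w$. The loops $u^1,\dots,u^4$ change $w$ only when $u^4$ is left through the exit that corresponds to $\{\In_3\}$. The modes of the exit delivered by Claim~3 are alive, so by \eqref{e:w} that exit is available in the variant game. The induction therefore goes through.

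When the loops $\St_1,\St_2,\St_3$ lead to $u_0^1$, the value of $w$ lies in $[-n,n]$ by \eqref{e:w}, so Claim~4 applies there. We obtain \eqref{e:rec} as before, and hence $T_{G_e}(n)<\infty$.
\end{proof}

\end{document}
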